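\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf R}
\newcommand{\bN}{\mathbf N}
\newcommand{\bB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sS}{\mathscr S}
\newcommand{\sfb}{\mathsf b}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\ch}{ch}
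\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trs}{Tr_s}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{A local index theorem for higher Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local families index theorem for the Landau levels of a magnetic Schr\"odinger operator in a strong non-degenerate field. For any family of closed manifolds and any isolated cluster of levels, the Chern character form of the Berry connection equals the Riemann--Roch--Grothendieck form of an explicit bundle plus the differential of local terms, to all orders in the inverse field strength. No integrable complex structure is needed.

In degree two, this establishes the geometric effective action predicted by Abanov--Gromov on surfaces and by Karabali--Nair in all dimensions. On a surface of variable curvature, we deduce a pointwise formula for the Berry curvature of the $m$-th level, with orbital spin $m+\frac12$ and central charge $1$.

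The proof combines Bismut's local index theorem, an intertwiner between the cluster and the kernel of a Dirac operator, and a complete asymptotic expansion of the Bismut--Cheeger eta form.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article concerns the adiabatic transport of integer quantum Hall states which fill Landau levels above the lowest one.

On a Riemann surface, the lowest level is a space of holomorphic sections, and its Berry curvature can be read from the curvature of the Quillen metric. This was used by Avron--Seiler--Zograf \cite{ASZ94,ASZ95} and L\'evay \cite{Le95,Le97}, and for general metrics by Klevtsov--Ma--Marinescu--Wiegmann \cite{KMMW}.

The higher levels have no holomorphic description once the curvature varies. The form of their response has been predicted in the physics literature \cite{AG,KN}. We prove this prediction, in every even dimension.

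\subsection{Physical background}
In a constant magnetic field on the plane, the energy of an electron takes equally spaced values, the Landau levels, labelled by $m\in\bN$. On a closed curved surface in a strong field, each level spreads into a cluster of eigenvalues. Filling a cluster gives a Slater determinant. When the metric and the gauge field go slowly around a loop, this state acquires a geometric phase. As in \cite{KMMW}, we identify this phase with the geometric part of the effective action.

Let $A$ be the gauge potential and $\Omega$ the spin connection on space-time. By perturbation around a flat background, Abanov--Gromov \cite{AG} found for the $m$-th level the action
\begin{equation}\label{eq:AG}
\frac1{4\pi}\int\Big\{\big(A+(m+\tfrac12)\Omega\big)\wedge d\big(A+(m+\tfrac12)\Omega\big)-\frac1{12}\,\Omega\wedge d\Omega\Big\}+\widetilde S,
\end{equation}
where $\widetilde S$ is a series of local gauge invariant terms. The mixed term is that of Wen--Zee \cite{WZ}, and gives the Hall viscosity. The coefficient $-\frac1{12}$ is the gravitational anomaly of central charge $1$ (see also \cite{GCYAF,BR}).

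Karabali--Nair \cite[Sections 4 and 5]{KN} proposed a formula on K\"ahler manifolds of any dimension. They replace a higher level by the lowest level of a fictitious particle with spin, chosen to have the same degeneracy. The action is then taken to be the Chern--Simons form of the index density of that particle, again up to an undetermined term $\widetilde S$. Equal degeneracies do not imply equal Berry phases, so this is a prediction rather than a proof.

\subsection{Mathematical background}\label{s:setting}
Let $\pi:M\to S$ be a smooth fibre bundle with closed fibre $X$ of dimension $2n$. The base $S$ is compact, possibly with boundary. Our \emph{data} consist of
\begin{itemize}
\item a horizontal distribution $T^HM$, and a metric $g$ on the vertical tangent bundle $TX$;
\item a Hermitian line bundle $L$ and a Hermitian vector bundle $E$ on $M$, with unitary connections;
\item a self-adjoint potential $V\in C^\infty(M,\End E)$.
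\end{itemize}
Let $R^L$ be the curvature of $L$, and put $\omega=\ii R^L$. We assume that its restriction $\omega^X$ to $TX$ is non-degenerate. For $p\in\bN^*$, consider on each fibre the operator
\begin{equation}\label{eq:H}
H_p=\frac1p\,\nabla^{L^p\otimes E,*}\nabla^{L^p\otimes E}+V.
\end{equation}

Write $\omega^X=g(\sfb\,\cdot,\cdot)$. Then $J=\sfb|\sfb|^{-1}$ is an almost complex structure on the fibres, and $g_J=\omega^X(\cdot,J\cdot)$ is a metric. The Landau levels at $x\in M$ are the eigenvalues of
\begin{equation}\label{eq:box}
\Box_x=2\,d\Gamma(|\sfb|)+\Tr\big(|\sfb|_{|T^{1,0}_xX}\big)+V\qquad\text{on }\Sym(T_x^{1,0}X)\otimes E_x,
\end{equation}
where $d\Gamma$ denotes the extension as a derivation. Fix an interval $I=(\mu_-,\mu_+)$ such that
\begin{equation}\label{eq:gap}
\mu_-,\mu_+\notin\Sp\Box_x\qquad\text{for all }x\in M.
\end{equation}
The eigenspaces of $\Box_x$ with eigenvalue in $I$ span a vector bundle $F$ of finite rank on $M$.

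Let $\cH_p$ be the sum of the eigenspaces of $H_p$ with eigenvalue in $I$. For large $p$, it is a vector bundle on $S$. It carries the Berry connection $\nabla^{\cH_p}$, and the filled state spans $\det\cH_p$.

A form on $S$ is called \emph{local} if it is the fibre integral of a density whose value at $x$ is a universal function of a finite jet of the data at $x$ (Definition \ref{def:local}). The problem is to decide whether the curvature of $\det\cH_p$ is given by the index density of $L^p\otimes F$, up to differentials of local forms.

\subsection{Main results}
The answer is positive, for the whole Chern character form. The characteristic forms below are computed with the natural connections of Section \ref{s:dirac}.

\begin{thm}\label{thm:A}
Under \eqref{eq:gap}, there are an integer $j_0$ and real local forms $\beta_j$, $j\ge j_0$, such that for every $N$, as $p\to+\infty$,
\begin{equation}\label{eq:main}
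\ch\big(\cH_p,\nabla^{\cH_p}\big)=\int_X\Td(TX)\ch(F)\,e^{p\,c_1(L)}+\sum_{j_0\le j<N}p^{-j}\,d\beta_j+\cO(p^{-N})
\end{equation}
in the $C^\infty$ topology on $S$.
\end{thm}

The point of \eqref{eq:main} is that the $\beta_j$ are local. An identity in cohomology would say nothing when $S$ is contractible. In Corollary \ref{cor:phase}, we deduce the formula of Karabali--Nair for the adiabatic phase, with $\widetilde S$ given by the $\beta_j$.

On a surface, locality is strong enough to determine the Berry curvature pointwise. Assume that
\begin{equation}\label{eq:surf}
n=1,\qquad E\text{ is the trivial line bundle},\qquad V=0,\qquad \omega^X=dv_g.
\end{equation}
The levels are then $2m+1$. Write $\cH_p^m$ for the bundle associated to $I=(2m,2m+2)$, and $e$ for the Euler form of $TX$ on $M$. If $U\in TS$ has horizontal lift $U^H$, the corresponding electric field is $\varepsilon_U=(i_{U^H}\omega)_{|TX}$.

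\begin{thm}\label{thm:B}
Assume \eqref{eq:surf}, and that every $\varepsilon_U$ is a harmonic $1$-form on its fibre. Then, in the $C^\infty$ topology on $S$,
\begin{equation}\label{eq:B}
c_1\big(\cH_p^m,\nabla^{\cH_p^m}\big)=\int_X\Big\{\frac12\Big(p\,c_1(L)+\big(m+\tfrac12\big)e\Big)^2-\frac{e^2}{24}\Big\}+\cO\Big(\frac1p\Big).
\end{equation}
If each fibre has constant curvature, the error is $\cO(p^{-\infty})$.
\end{thm}

The assumption holds for all area preserving deformations of the metric with a fixed gauge field, and for Aharonov--Bohm fluxes. For any family satisfying \eqref{eq:surf}, it holds if $T^HM$ is chosen $\omega$-orthogonal to the fibres.

\begin{re}
The Berry curvature is additive over the levels. For $\nu$ filled levels, the integrand in \eqref{eq:B} is therefore
\[
\frac\nu2\,p^2c_1(L)^2+\frac{\nu^2}2\,p\,c_1(L)\,e+\frac{\nu(2\nu^2-1)}{12}\,e^2.
\]
These three coefficients agree with those of \cite{AG}.
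\end{re}

\subsection{Construction of the intertwiner}
Let $D_p$ be the spin$^c$ Dirac operator of $(X,g_J,J)$ twisted by $F\otimes L^p$, and let $\cK_p$ be its kernel. In the flat model, the $m$-th level is obtained from the lowest one by applying $m$ creation operators. Replacing these by covariant derivatives gives a differential operator $A_p$. Its compression
\[
W_p:\cK_p\to\cH_p
\]
is an isomorphism for large $p$. It is not parallel. However, we show that the Chern--Simons form of the two connections has a complete expansion in local forms.

\subsection{Proof of (\ref{eq:main})}
By Bismut's local index theorem, the Chern character form of $\cK_p$ differs from the first term on the right-hand side of \eqref{eq:main} by the differential of an eta form $\widetilde\eta_p$. For fixed $p$, this form is a global spectral invariant. In Theorem \ref{thm:eta}, we show that it has a complete expansion in local forms, without logarithms.

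Both steps rest on one calculus of operators, which is uniform as the length scale ranges from $0$ to the magnetic length $p^{-1/2}$. Theorem \ref{thm:B} then follows by listing the local forms of low weight.

\subsection{Remarks on the assumptions}
Condition \eqref{eq:gap} is open in the $C^0$ topology on $(g,\omega^X,V)$. It holds for each single level when $g=g_J$ and $V=0$, in which case $F=\Sym^m(T^{1,0}X)\otimes E$. So Theorem \ref{thm:A} allows inhomogeneous magnetic fields, matrix potentials and non-integrable $J$.

We treat non-interacting particles only. We give a procedure which produces the $\beta_j$, but we do not evaluate them in general.

\subsection{Comparison with related works}
The existence of the clusters is due to Guillemin--Uribe \cite{GU} for the first one, and to Faure--Tsujii \cite{FT}, Kordyukov \cite{Ko} and Charles \cite{Ch2} for the others. The component of degree $0$ of \eqref{eq:main} is Charles' Riemann--Roch formula \cite[Theorem 1.1]{Ch2}. Charles \cite{Ch1} also identified a Landau level on a fixed manifold with a twisted quantization. Our $W_p$ is a family version of his construction. These papers do not consider the Berry connection.

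For the lowest level on a Riemann surface, the analogue of Theorem \ref{thm:A} in degree $2$ is due to \cite{KMMW}. In constant curvature, the higher levels are again spaces of holomorphic sections, and their adiabatic curvature was studied in \cite{Le95,Le97,TP}. The last assertion of Theorem \ref{thm:B} is close to these results. To our knowledge, \eqref{eq:main} in positive degree and \eqref{eq:B} are new for higher levels on manifolds of variable curvature.

Ma--Zhang \cite{MZ} proved that the curvature of $\cK_p$ is a Toeplitz operator and computed its first two coefficients. Puchol \cite{Pu} found the leading asymptotics of the holomorphic torsion forms. The cut of the time integral at $t=1/p$ comes from Bismut--Vasserot \cite{BV}, and was carried to all orders for the holomorphic torsion by Finski \cite{Fi}.

The rescaling in Section \ref{S:calc} follows Bismut--Lebeau \cite{BL} and Dai--Liu--Ma \cite{DLM}, and the expansions of the spectral projections obtained there are known \cite{DLM,Ko,Ch2}. We give proofs because we need horizontal derivatives and uniformity in the length scale.

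\subsection{Organisation of the paper}
Section \ref{S:prel} fixes the notation and recalls the local index theorem. In Section \ref{S:calc}, we set up the calculus and construct $W_p$. In Section \ref{S:main}, we prove Theorems \ref{thm:A} and \ref{thm:B}, assuming two statements about the eta form. These are established in Section \ref{S:eta}.

Throughout, $\bN=\{0,1,\ldots\}$ and $\bN^*=\{1,2,\ldots\}$. Brackets are supercommutators, $\Trs$ is the supertrace, and $\alpha^{(k)}$ is the component of degree $k$ of a form $\alpha$. We denote by $\varphi$ the multiplication by $(2\pi\ii)^{-\lceil k/2\rceil}$ on $k$-forms. It commutes with $d$ on odd forms, and $\ch(\xi,\nabla^\xi)=\varphi\Tr\exp(-\nabla^{\xi,2})$.

\section{Preliminary}\label{S:prel}

Here we collect the geometric objects used later. Section \ref{s:local} defines the Berry connection and local forms. Section \ref{s:model} describes the flat model, and Section \ref{s:dirac} the Dirac operator and its eta form.

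\subsection{The Berry connection and local forms}\label{s:local}
The fibres are oriented by $dv=(\omega^X)^n/n!$, which is the volume form of $g_J$.

Let $\cE_p$ be the bundle on $S$ whose fibre is the space of smooth half-densities on $X$ with values in $L^p\otimes E$. It has a canonical $L^2$-metric. We let $H_p$ act on $\cE_p$ through the trivialisation $dv_g^{1/2}$, so that it is self-adjoint.

The covariant derivative along $U^H$, together with the Lie derivative on half-densities, defines a unitary connection $\nabla^{\cE}$ on $\cE_p$. If $P_p=1_I(H_p)$, the Berry connection is $\nabla^{\cH_p}=P_p\nabla^{\cE}P_p$.

\begin{defin}\label{def:local}
A tensor on $M$ is \emph{local} if its value at $x$ is a smooth function of a finite jet of the data at $x$, by a rule which is invariant under changes of fibred coordinates and of gauge. The rule may depend on $I$, but not on $p$. A \emph{local form} on $S$ is a form $\int_Xb\,dv$, where $b$ is a local section of $\pi^*\Lambda(T^*S)\otimes\mathbf C$.

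A sequence of forms $\alpha_p$ has a \emph{local expansion} if there are local forms $a_j$, $j\ge j_1$, such that for every $N$, uniformly on $S$,
\[
\alpha_p=\sum_{j_1\le j<N}p^{-j/2}a_j+\cO(p^{-N/2}).
\]
\end{defin}

\subsection{The Landau levels of the tangent space}\label{s:model}
Fix $x\in M$. For $u\in[0,1]$, consider on $T_xX$ the connection
\begin{equation}\label{eq:nablau}
\nabla^u_Y=\partial_Y-\frac{\ii\,u}2\,\omega_x(Z,Y),\qquad Z,Y\in T_xX.
\end{equation}
Let $H_x$ be the sum of $V(x)$ and of the Bochner Laplacian of $\nabla^1$ for the metric $g_x$.

Choose a $g_J$-orthonormal basis $(w_k)$ of $T^{1,0}_xX$ with $|\sfb|w_k=a_kw_k$, and put $c_k=\nabla^1_{w_k}$. Then
\[
c_k^*=-\nabla^1_{\overline w_k},\qquad [c_k,c_l]=0,\qquad[c_k^*,c_l]=\delta_{kl},\qquad H_x=\sum_ka_k(2c_kc_k^*+1)+V(x).
\]
Let $\cN_x=\bigcap_k\ker c_k^*\subset L^2(T_xX)$ be the Bargmann space. We give $\Sym(T^{1,0}_xX)$ the metric for which the monomials $w^\alpha$ are orthogonal and $|w^\alpha|^2=\alpha!$. By the canonical commutation relations,
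\begin{equation}\label{eq:Theta}
\Theta_x:w^\alpha\otimes v\otimes f\longmapsto(c^\alpha f)\,v
\end{equation}
extends to a unitary map from the Hilbert completion of $\Sym(T^{1,0}_xX)\otimes E_x\otimes\cN_x$ onto $L^2(T_xX,E_x)$. It intertwines $\Box_x\otimes1$ and $H_x$. Hence $\Sp H_x=\Sp\Box_x$, and
\begin{equation}\label{eq:range}
\text{the range of }1_I(H_x)\text{ is }\Theta_x(F_x\otimes\cN_x).
\end{equation}
Since $\Box_x$ preserves the degree, $F$ is a finite sum of subbundles $F_m\subset\Sym^m(T^{1,0}X)\otimes E$.

\subsection{The Dirac operator and the eta form}\label{s:dirac}
Let $\nabla^{TX}$ be Bismut's Euclidean connection on $TX$ for $(T^HM,g_J)$ \cite[Section 10.1]{BGV}. It is the Levi-Civita connection along the fibres, and
\[
\nabla^{TX}_{U^H}=L_{U^H}+\tfrac12\,g_J^{-1}L_{U^H}g_J.
\]
By projection, we get unitary connections on $T^{1,0}X$ and then on $F$. Put
\[
\Td(TX)=\widehat A\big(TX,\nabla^{TX}\big)\exp\big(\tfrac12c_1(T^{1,0}X)\big).
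\]
This is the usual Todd form when $\nabla^{TX}$ preserves $J$, for instance when $n=1$.

The connections on $TX$ and $\det T^{1,0}X$ define a Clifford connection on $\Lambda(T^{*0,1}X)$. Let $\cE'_p$ be the bundle of fibrewise half-densities with values in $\Lambda(T^{*0,1}X)\otimes F\otimes L^p$. We write $\nabla^\cE$ for its connection too. Let $D_p$ be the fibrewise Dirac operator on $\cE'_p$. By the Lichnerowicz formula,
\begin{equation}\label{eq:lich}
D_p^2=\nabla^*\nabla+p\,(2\mathsf N-n)+V',
\end{equation}
where $\mathsf N$ is the degree operator of $\Lambda(T^{*0,1}X)$, and $V'$ is a local endomorphism independent of $p$. The flat model of $D_p^2/p$ is thus $2\sum_kc_kc_k^*+2\mathsf N$. Its spectrum is $2\bN$, and its kernel is $F_x\otimes\cN_x$, placed in degree $0$.

The Bismut superconnection is
\[
\bB_t=\sqrt t\,D_p+\nabla^\cE+t^{-1/2}C,\qquad t>0.
\]
Here the $2$-form $C$ on $S$ is a constant multiple of the Clifford action of the curvature of $T^HM$. Put
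\begin{equation}\label{eq:alpha}
\alpha_p(t)=\Trs\Big[\frac{\partial\bB_t}{\partial t}\exp(-\bB_t^2)\Big].
\end{equation}
This is an odd form on $S$. We use the following theorem of Bismut \cite{B86}, Bismut--Cheeger \cite{BC} and Berline--Getzler--Vergne \cite[Theorems 9.19, 9.23, 10.23 and 10.32]{BGV}.

\begin{thm}\label{thm:bismut}
Fix $p$, and assume that $\cK_p=\ker D_p$ is a vector bundle, contained in the even part of $\cE_p'$. Let $\nabla^{\cK_p}$ be the orthogonal projection of $\nabla^\cE$. Then $\alpha_p(t)=\cO(t^{-1/2})$ as $t\to0$, and $\alpha_p(t)=\cO(t^{-3/2})$ as $t\to+\infty$. The eta form $\widetilde\eta_p=\int_0^\infty\alpha_p(t)\,dt$ is smooth, and
\begin{equation}\label{eq:bismut}
\ch\big(\cK_p,\nabla^{\cK_p}\big)=\int_X\Td(TX)\ch(F)\,e^{p\,c_1(L)}-d\varphi\,\widetilde\eta_p.
\end{equation}
\end{thm}

\section{The spectral bundle and its intertwiner}\label{S:calc}

The goal of this section is to compare $\cH_p$ and $\cK_p$ as bundles with connection. In Sections \ref{s:reg}--\ref{s:trace}, we introduce a class of operators whose traces have local expansions. Section \ref{s:proj} shows that the spectral projections belong to this class. The intertwiner is constructed in Section \ref{s:W}.

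\subsection{Regular families}\label{s:reg}
Let $\xi$ be one of the bundles $E$ and $\Lambda(T^{*0,1}X)\otimes F$, possibly tensored by $\pi^*\Lambda(T^*S)$. We trivialise half-densities by $dv^{1/2}$, and write $\nabla$ for the fibrewise connection on $L^p\otimes\xi$.

We use two parameters $p\in\bN^*$ and $\tau\in(0,1]$, subject to
\[
u=\tau^2p\le1.
\]
Often we restrict to $u=1$. Constants are uniform in $\tau$, $p$ and the points of $M$. Sobolev indices and orders are even integers. For $m\ge0$, put
\[
\|f\|_m^2=\tau^{-2n}\sum_{k\le m}\int_X|(\tau\nabla)^kf|^2dv,
\]
and define $\|\cdot\|_{-m}$ by duality.

Fix $r>0$ such that $2r$ is smaller than the injectivity radii of $g_J$. Near $x\in M$, use normal coordinates $z$ on the fibre, trivialise $L$ and $\xi$ by radial parallel transport, and put $z=\tau Z$. Then
\begin{equation}\label{eq:rescale}
\tau\nabla_i=\frac\partial{\partial Z_i}+\frac u\tau\,\Gamma^L_i(\tau Z)+\tau\,\Gamma_i^\xi(\tau Z),\qquad\Gamma_i^L(z)=-\frac\ii2\,\omega_x(z,e_i)+\cO(|z|^2).
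\end{equation}
The right-hand side is smooth in $(\tau,u)$ up to $\tau=0$, where it equals $\nabla_i^u$. For $|Z|\le2r/\tau$, its coefficients and all their $Z$-derivatives are $\cO(1+|Z|)$.

Let $\cL$ be either $H_p$, with $u=1$, or $\tau^2D_p^2$. Cover $X$ by balls of radius $r\tau$, with bounded overlap. By \eqref{eq:rescale}, on each of them $\cL$ is uniformly elliptic in the variable $Z$, with coefficients bounded in $C^\infty$. The interior estimates give
\begin{equation}\label{eq:ell}
\|f\|_{m+2}\le C_m\big(\|\cL f\|_m+\|f\|_m\big)\quad(m\ge0),\qquad\sup|f|\le C\|f\|_{2n}.
\end{equation}

Let $\sS^m$ be the Fr\'echet space of $\xi_x$-valued distributions $f$ on $T_xX$ such that $Z^\beta f$ is in the Sobolev space $H^m$ for all $\beta$. The intersection of the $\sS^m$ is the Schwartz space, and $\delta_0\in\sS^{-2n}$. Fix a cut-off function $\chi$ on $\bR$, equal to $1$ on $[-r,r]$ and supported in $(-2r,2r)$. Put
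\[
(\kappa_xf)(z)=\chi(|z|)\,f(z/\tau).
\]
By the bounds following \eqref{eq:rescale}, and by duality when $m<0$, the norm $\|\kappa_xf\|_m$ is bounded by a continuous seminorm of $f\in\sS^m$.

\begin{defin}\label{def:reg}
A family $T$ of fibrewise operators, depending on $(\tau,p)$, is \emph{regular of order $d$} if there are continuous operators $T_j=T_j(x,u):\sS^m\to\sS^{m-d}$, for $j\in\bN$ and all $m$, with the following properties.
\begin{enumerate}
\item[(a)] For every $m$, we have $\|Tf\|_{m-d}\le C_m\|f\|_m$.
\item[(b)] For every $m$ and $N$, there is a continuous seminorm $q$ on $\sS^m$ such that
\[
\Big\|T\kappa_xf-\sum_{j<N}\tau^j\kappa_xT_jf\Big\|_{m-d}\le\tau^Nq(f).
\]
\item[(c)] The operator $T_j$ depends only on $u$ and on a finite jet of the data at $x$, in an invariant way, and $T_jf$ is a smooth function of $u$, of this jet and of $f$.
\end{enumerate}
The family is \emph{smoothing} if it is regular of every order.
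\end{defin}

The series $\sum\tau^jT_j$ is determined by $T$, as one sees by letting $\tau\to0$ with $u$ fixed. We call it the \emph{symbol} of $T$, and $T_0$ the \emph{leading symbol}.

\begin{prop}\label{prop:prod}
A product of regular families is regular. The orders add and the symbols multiply. Every polynomial in $\tau$, $u$ and $\tau\nabla$ whose coefficients are local tensors is regular.
\end{prop}
\begin{proof}
For a product $TT'$, apply (b) to $T'$, use (a) for $T$ on the remainder, and apply (b) to each $T\kappa_xT'_jf$.

For a differential operator, expand the rescaled coefficients in $\tau$ by Taylor's formula. The $T_j$ are differential operators with polynomial coefficients. The remainder is $\tau^N$ times an operator whose coefficients, with their derivatives, have polynomial growth in $Z$. The commutator with the cut-off function is supported in $|Z|\ge r/\tau$, where $f\in\sS^m$ is $\cO(\tau^\infty)$. This gives (b), and (a) and (c) are clear.
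\end{proof}

In particular, $\cL$ is regular of order $2$. Its leading symbol $\cL_0$ is the sum of a Bochner Laplacian of $\nabla^u$ and of a constant Hermitian matrix. For $u=1$, it is one of the flat models of Section \ref{S:prel}.

\subsection{The functional calculus}\label{s:fc}
Let $G$ be a Schwartz function on $\bR$. It has an almost analytic extension $\widetilde G$, supported in $\operatorname{supp}G+\ii\,[-1,1]$, such that for all $N$,
\[
|\overline\partial\widetilde G(\lambda)|\le C_N|\operatorname{Im}\lambda|^N(1+|\lambda|)^{-N}.
\]

Let $\cF$ be zero, or a regular differential operator of order $2$ whose coefficients have positive degree in $\Lambda(T^*S)$. Put $R(\lambda)=(\cL-\lambda)^{-1}$. Then
\begin{equation}\label{eq:nil}
(\cL+\cF-\lambda)^{-1}=\sum_{l=0}^{\dim S}(-1)^lR(\lambda)\big(\cF R(\lambda)\big)^l.
\end{equation}
We use the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS},
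\begin{equation}\label{eq:HS}
G(\cL+\cF)=\frac1\pi\int_{\mathbf C}\overline\partial\widetilde G(\lambda)\,(\cL+\cF-\lambda)^{-1}\,d\operatorname{Re}\lambda\,d\operatorname{Im}\lambda.
\end{equation}
For $\cF=0$, this is the usual functional calculus. In general, \eqref{eq:HS} is multiplicative in $G$, depends only on the germ of $G$ along $\Sp\cL$, and gives the heat operator when this germ is $e^{-\lambda}$.

\begin{prop}\label{prop:fc}
For $\lambda\notin\bR$, the family $R(\lambda)$ is regular of order $-2$, with constants bounded by polynomials in $|\lambda|$ and $|\operatorname{Im}\lambda|^{-1}$. The family $G(\cL+\cF)$ is smoothing. The leading symbol of $G(\cL)$ is $G(\cL_0)$.
\end{prop}
\begin{proof}
All the bounds in this proof are polynomial in $|\lambda|$ and $|\operatorname{Im}\lambda|^{-1}$.

Since $\cL$ is self-adjoint, $R(\lambda)$ is bounded on $L^2$ by $|\operatorname{Im}\lambda|^{-1}$. By \eqref{eq:ell} and induction, we get (a) for $m\ge0$. The case $m\le-2$ follows by duality.

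The same argument applies to $R_0=(\cL_0-\lambda)^{-1}$, with the Sobolev spaces $H^m_u$ on $T_xX$ defined by $\nabla^u$. The space $\sS^m$ is also the space of those $f$ such that $Z^\beta f\in H^m_u$ for all $\beta$. We have
\[
[Z_i,R_0]=-R_0[Z_i,\cL_0]R_0.
\]
Here $[Z_i,\cL_0]$ is linear in $\nabla^u$, and its commutators with the $Z_k$ are constants. By iteration, $R_0$ maps $\sS^m$ continuously to $\sS^{m+2}$. The operator $\cL_0:\sS^{m+2}\to\sS^m$ depends smoothly on $u$ and on the data at $x$. By the resolvent identity, so does $R_0$.

For $j\ge1$, define
\[
R_j=-R_0\sum_{i=1}^j\cL_iR_{j-i}.
\]
These operators map $\sS^m$ to $\sS^{m+2}$ and satisfy (c). By Proposition \ref{prop:prod},
\[
\Big\|(\cL-\lambda)\sum_{j<N}\tau^j\kappa_xR_jf-\kappa_xf\Big\|_m\le\tau^Nq(f).
\]
Applying $R(\lambda)$ and using (a), we get (b).

By \eqref{eq:nil}, the resolvent of $\cL+\cF$ is regular of order $-2$ as well. The polynomial bounds can be integrated against $\overline\partial\widetilde G$, so $G(\cL+\cF)$ is regular of order $-2$. For every $k$, it is the product of $(\cL+\cF-\ii)^{-k}$ and of another Schwartz function of $\cL+\cF$. Hence it is smoothing. The last assertion is \eqref{eq:HS} for $\cL_0$.
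\end{proof}

\subsection{Traces and norms}\label{s:trace}

\begin{prop}\label{prop:trace}
Let $T$ be smoothing. For every $N$,
\begin{equation}\label{eq:trace}
\Tr T=\tau^{-2n}\Big(\sum_{j<N}\tau^j\int_X\operatorname{tr}\big[(T_j\delta_0)(0)\big]\,dv+\cO(\tau^N)\Big),
\end{equation}
and likewise for the supertrace. The integrands are local and smooth in $u$. If $T_0=0$, the norm of $T$ on $L^2$ is $\cO(\tau)$.
\end{prop}
\begin{proof}
Let $T(y,x)$ be the kernel of $T$ with respect to $dv$. We have $T\kappa_x\delta_0=\tau^{2n}T(\cdot,x)$, and each $T_j\delta_0$ is a Schwartz function. By (b) and the second estimate in \eqref{eq:ell},
\[
\sup_{y}\Big|\tau^{2n}T(y,x)-\sum_{j<N}\tau^j(\kappa_xT_j\delta_0)(y)\Big|\le C\tau^N.
\]
Taking $y=x$ gives \eqref{eq:trace}. If $T_0=0$, taking $N=2n+1$ gives
\[
|T(y,x)|\le C\tau^{1-2n}\big(1+d(x,y)/\tau\big)^{-2n-1}+C\tau.
\]
The norm estimate follows from Schur's test.
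\end{proof}

\subsection{The bundles $\cH_p$ and $\cK_p$}\label{s:proj}
In the rest of Section \ref{S:calc}, we take $u=1$, so that $\tau=p^{-1/2}$. Let $Q_p$ be the orthogonal projection onto $\ker D_p$.

\begin{prop}\label{prop:proj}
For large $p$, the following holds on every fibre.
\begin{enumerate}
\item[(i)] A fixed neighbourhood of $\{\mu_-,\mu_+\}$ does not meet $\Sp H_p$.
\item[(ii)] We have $\Sp(D_p^2/p)\subset\{0\}\cup[\frac32,+\infty)$, and $\ker D_p$ is even.
\item[(iii)] The families $P_p$ and $Q_p$ are smoothing. Their leading symbols are the orthogonal projections onto $\Theta_x(F_x\otimes\cN_x)$ and $F_x\otimes\cN_x$.
\end{enumerate}
In particular, $\cH_p$ and $\cK_p$ are smooth vector bundles on $S$.
\end{prop}
\begin{proof}
As $M$ is compact, $\bigcup_x\Sp\Box_x$ is closed. By \eqref{eq:gap}, there is $G\in C_c^\infty(\bR)$ which vanishes on this set and equals $1$ near $\mu_\pm$. By Propositions \ref{prop:fc} and \ref{prop:trace}, $\|G(H_p)\|=\cO(\tau)$. This proves (i).

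In the same way, $D_p^2/p$ has no spectrum in $[\frac12,\frac32]$, and its restriction to odd forms has none in $[0,\frac32]$. A non-zero eigenvalue of $D_p^2$ occurs on both even and odd forms. This proves (ii), which is a known result \cite{MM}.

By (i) and (ii), $P_p$ and $Q_p$ are fixed smooth compactly supported functions of $H_p$ and $D_p^2/p$. So (iii) follows from Proposition \ref{prop:fc} and \eqref{eq:range}.
\end{proof}

By Stokes' formula, the $j$-th coefficient of the symbol of $P_p$ is the integral of $-R_j(\lambda)/(2\pi\ii)$ over the circle with diameter $[\mu_-,\mu_+]$. It is therefore independent of the function used in the proof, and of the family.

Let $\cA$ be the algebra of the families $\tau^{-l}T$, where $l\in\bN$ and $T$ is regular with coefficients in $\Lambda(T^*S)$. Let $\cI$ be the ideal formed by those with $T$ smoothing. By Proposition \ref{prop:trace}, the trace of an element of $\cI$ has a local expansion.

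If $Y$ is a vertical vector field, then
\[
[\nabla_{U^H},\nabla_Y]=\nabla_{[U^H,Y]}+pR^L(U^H,Y)+R^\xi(U^H,Y).
\]
So the commutator with $\nabla^\cE$ preserves the class of differential operators which are polynomial in $p^{\pm1/2}$ with local coefficients. The curvature $\nabla^{\cE,2}$ belongs to this class too. Moreover,
\[
[\nabla^\cE_U,R(\lambda)]=-R(\lambda)[\nabla^\cE_U,\cL]R(\lambda).
\]
By \eqref{eq:HS}, all iterated covariant derivatives of $P_p$ and $Q_p$ along coordinate vector fields on $S$ lie in $\cA$. Differentiating $P_p=P_p^2$ and $Q_p=Q_p^2$, we see by induction that they lie in $\cI$. In particular, the curvature
\begin{equation}\label{eq:curv}
\Omega^{\cH}=P_p\nabla^{\cE,2}P_p+P_p[\nabla^\cE,P_p]^2P_p
\end{equation}
of $\cH_p$ is in $\cI$. So is the curvature $\Omega^\cK$ of $\cK_p$.

\begin{prop}\label{prop:smooth}
The form $\ch(\cH_p,\nabla^{\cH_p})$ has an asymptotic expansion in integer powers of $p$, in the $C^\infty$ topology.
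\end{prop}
\begin{proof}
This form is $\varphi\Tr[P_p\exp(-\Omega^\cH)]$, and the exponential series is finite. For a smooth family $T$ of operators with smooth kernels, $U\Tr T=\Tr[\nabla_U^\cE,T]$. Hence, in local coordinates on $S$, each derivative of each coefficient of our form is the trace of an element of $\cI$. It therefore has a uniform expansion in powers of $\tau$. Testing against compactly supported functions shows that these expansions are obtained from one another by differentiation.

Consider the symbols whose coefficient of $\tau^j$ has parity $(-1)^j$ under $Z\mapsto-Z$, for all $j$. By \eqref{eq:rescale}, the symbols of $\nabla_i$, of $p=\tau^{-2}$ and of local tensors have this property. It is stable under products, and is inherited by $R(\lambda)$. It thus holds for $P_p\exp(-\Omega^\cH)$. For odd $j$, the function $T_j\delta_0$ is then odd, and does not contribute to \eqref{eq:trace}.
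\end{proof}

\subsection{The intertwiner $W_p$}\label{s:W}
Let $f$ be a section of $F_m\otimes L^p$. We regard $\Sym^m(T^{1,0}X)$ as a bundle of symmetric tensors, and contract its $m$ indices with the $m$ derivatives in $\nabla^mf$. This gives a section $\operatorname{tr}\nabla^mf$ of $L^p\otimes E$. Put
\[
A_pf=p^{-m/2}\operatorname{tr}\nabla^mf.
\]
Summing over $m$, and extending by zero on forms of positive degree, we get a differential operator $A_p:\cE'_p\to\cE_p$. Both $A_p$ and $A_p^*$ are regular, and their leading symbols are adjoint to each other. By \eqref{eq:Theta}, the leading symbol of $A_p$ coincides with $\Theta_x$ on $F_x\otimes\cN_x$. Put
\[
W_p=P_pA_pQ_p.
\]

\begin{prop}\label{prop:W}
For large $p$, the map $W_p:\cK_p\to\cH_p$ is an isomorphism. Its inverse, extended by zero on $\cH_p^\perp$, is smoothing.
\end{prop}
\begin{proof}
By Proposition \ref{prop:proj} (iii) and the unitarity of $\Theta_x$, the smoothing families
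\[
Y=Q_p-W_p^*W_p,\qquad Y'=P_p-W_pW_p^*
\]
have leading symbol zero. By Proposition \ref{prop:trace}, their norms are $\cO(\tau)$. So $W_p$ is injective and surjective for large $p$, and
\[
W_p^{-1}=\sum_{k<N}Y^kW_p^*+Q_pY^N(1-Y)^{-1}W_p^*P_p.
\]
The symbol of $Y^k$ is divisible by $\tau^k$. Since $P_p$ and $Q_p$ are smoothing, the last term is $\cO(\tau^N)$ between any two Sobolev spaces. This gives (a), (b) and (c) for every order.
\end{proof}

\begin{prop}\label{prop:CS}
There are odd forms $\gamma_p$ on $S$, having a local expansion, such that
\[
\ch\big(\cH_p,\nabla^{\cH_p}\big)=\ch\big(\cK_p,\nabla^{\cK_p}\big)-d\varphi\,\gamma_p.
\]
\end{prop}
\begin{proof}
We have
\[
W_p^{-1}\nabla^{\cH_p}W_p=\nabla^{\cK_p}+\theta,\qquad\theta=W_p^{-1}[\nabla^\cE,W_p]Q_p\in\cI.
\]
For $s\in[0,1]$, the curvature of $\nabla^{\cK_p}+s\theta$ is
\[
\Omega_s=(1-s)\,\Omega^\cK+s\,W_p^{-1}\Omega^\cH W_p-s(1-s)\,\theta^2.
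\]
This is a polynomial in $s$ with coefficients in $\cI$. By the Chern--Simons transgression formula, we can take
\begin{equation}\label{eq:gamma}
\gamma_p=\int_0^1\Tr\big[\theta\exp(-\Omega_s)\big]ds.
\end{equation}
This is the trace of an element of $\cI$, so it has a local expansion.
\end{proof}

\section{The local index theorem for Landau levels}\label{S:main}

We now prove the results of the introduction. Section \ref{s:state} states two results on the eta form, whose proofs occupy Section \ref{S:eta}. We deduce Theorem \ref{thm:A} in Section \ref{s:pA}, Theorem \ref{thm:B} in Section \ref{s:pB}, and the formula for the adiabatic phase in Section \ref{s:phase}.

\subsection{Statement of the results on the eta form}\label{s:state}
By Proposition \ref{prop:proj}, Theorem \ref{thm:bismut} applies for all large $p$.

\begin{thm}\label{thm:eta}
The eta form $\widetilde\eta_p$ has a local expansion.
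\end{thm}
\begin{proof}
See Sections \ref{s:super}--\ref{s:large}.
\end{proof}

Under \eqref{eq:surf}, we need more information in degree one. Let $K$ be the Gauss curvature of the fibres, and put $\dot g_U=L_{U^H}g$. We assign the following weights to the fibrewise covariant derivatives:
\begin{equation}\label{eq:weights}
\nabla^aK:\ a+2,\qquad\nabla^a\dot g_U:\ a,\qquad\nabla^a\varepsilon_U:\ a-1.
\end{equation}

\begin{prop}\label{prop:weight}
Under \eqref{eq:surf}, for $U\in TS$, the local expansion of $(\widetilde\eta_p+\gamma_p)^{(1)}(U)$ has the form
\[
\sum_{j\ge-1}p^{1-j/2}\int_Xb_j\,dv.
\]
Here $b_j$ is a universal $\mathrm{SO}(2)$-invariant polynomial in the components of the tensors \eqref{eq:weights}. It is linear in the pair $(\dot g_U,\varepsilon_U)$, and homogeneous of weight $j$.
\end{prop}
\begin{proof}
See Section \ref{s:weight}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{s:pA}
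By \eqref{eq:bismut} and Proposition \ref{prop:CS},
\begin{equation}\label{eq:exact}
\ch\big(\cH_p,\nabla^{\cH_p}\big)-\int_X\Td(TX)\ch(F)\,e^{p\,c_1(L)}=-d\varphi\,(\widetilde\eta_p+\gamma_p).
\end{equation}
By Proposition \ref{prop:CS} and Theorem \ref{thm:eta}, the form $-\varphi(\widetilde\eta_p+\gamma_p)$ has a local expansion $\sum_jp^{-j/2}\sigma_j$. So the right-hand side of \eqref{eq:exact} has the expansion $\sum_jp^{-j/2}d\sigma_j$ in the sense of currents.

The left-hand side is real. By Proposition \ref{prop:smooth}, it has an expansion in integer powers of $p$ in the $C^\infty$ topology. The two expansions must agree. Thus $d\sigma_j=0$ for odd $j$, and \eqref{eq:main} holds with $\beta_j=\operatorname{Re}\sigma_{2j}$. \qed

\subsection{The case of surfaces}\label{s:pB}
We prove Theorem \ref{thm:B}. Under \eqref{eq:surf}, we have $g_J=g$ and $F=(T^{1,0}X)^m$. Also, $c_1(T^{1,0}X)=e$, and $\Td(TX)=e^{e/2}(1-e^2/24)$ up to degree $4$. Therefore,
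\[
\Big[\Td(TX)\ch(F)e^{p\,c_1(L)}\Big]^{(4)}=\frac12\Big(p\,c_1(L)+\big(m+\tfrac12\big)e\Big)^2-\frac{e^2}{24}.
\]
By Section \ref{s:pA} and Proposition \ref{prop:weight}, it remains to show that $\int_Xb_j\,dv=0$ for $j\le3$, and for all $j$ when $K$ is constant on each fibre.

Since $\omega$ is closed and $\omega^X=dv_g$, Cartan's formula gives, on each fibre,
\begin{equation}\label{eq:cartan}
\tfrac12\operatorname{tr}_g(\dot g_U)\,dv=d\varepsilon_U.
\end{equation}
Integrating by parts, we can write
\[
\int_Xb_j\,dv=\int_X\big(\langle h_j,\dot g_U\rangle+\langle v_j,\varepsilon_U\rangle\big)dv.
\]
The symmetric $2$-tensor $h_j$ and the $1$-form $v_j$ are $\mathrm{SO}(2)$-equivariant polynomials in the $\nabla^aK$, of weights $j$ and $j+1$.

The element $-1\in\mathrm{SO}(2)$ acts on a monomial of weight $w$ in the $\nabla^aK$ by $(-1)^w$. Hence $h_j$ and $v_j$ vanish for odd $j$.

An $\mathrm{SO}(2)$-invariant symmetric $2$-tensor is a multiple of $g$. The only monomial of weight $0$ is $1$, there is none of weight $1$, the only one of weight $2$ is $K$, and those of weight $3$ are the components of $dK$. Consequently,
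\[
h_0\in\mathbf C\,g,\qquad v_0=0,\qquad h_2\in\mathbf C\,Kg,\qquad v_2\in\mathbf C\,dK+\mathbf C\,{*dK}.
\]
As $\varepsilon_U$ is closed, \eqref{eq:cartan} shows that $h_0$ and $h_2$ do not contribute. As it is harmonic, it is orthogonal to $dK$ and $*dK$. This proves \eqref{eq:B}.

If $K$ is constant on the fibre, every $h_j$ is a multiple of $g$, and every $v_j$ is zero. So all the integrals vanish. \qed

\begin{re}
Suppose that $\varepsilon_U$ is not harmonic. The same proof shows that \eqref{eq:B} holds after adding the differential of the $1$-form
\[
U\longmapsto\int_XK\,\big(k_1\,d\varepsilon_U+k_2\,d{*\varepsilon_U}\big),
\]
where $k_1,k_2$ are constants depending only on $m$.
\end{re}

\subsection{The adiabatic phase}\label{s:phase}

\begin{cor}\label{cor:phase}
Assume \eqref{eq:gap}, and that $S$ is a compact oriented surface with boundary. The holonomy of $\det\cH_p$ along $\partial S$ is $\exp(\ii\,\vartheta_p)$, where for every $N$,
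\begin{equation}\label{eq:phase}
\vartheta_p=2\pi\int_M\Td(TX)\ch(F)\,e^{p\,c_1(L)}+2\pi\sum_{j_0\le j<N}p^{-j}\int_{\partial S}\beta_j+\cO(p^{-N}).
\end{equation}
\end{cor}
\begin{proof}
We can take $\vartheta_p=2\pi\int_Sc_1(\cH_p,\nabla^{\cH_p})$. Then apply \eqref{eq:main} and Stokes' formula.
\end{proof}

Take for $S$ a cylinder, that is, a homotopy between two loops of data. The first term of \eqref{eq:phase} is then the difference of the Chern--Simons actions of the two loops. Each of the remaining terms is the integral of a local gauge invariant density over the two space-times. This is the formula of \cite[Section 5]{KN}, with spin bundle $F$. Under \eqref{eq:surf}, writing locally $p\,\omega=dA$ and $2\pi e=d\Omega$, we obtain \eqref{eq:AG}.

\section{Asymptotic expansion of the eta form}\label{S:eta}

This section contains the proofs of Theorem \ref{thm:eta} and Proposition \ref{prop:weight}. In Section \ref{s:super}, we bring the superconnection into the calculus of Section \ref{S:calc}. The times $t\le1/p$ are treated in Section \ref{s:small}, and the times $t\ge1/p$ in Section \ref{s:large}. The weights are counted in Section \ref{s:weight}.

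We fix an odd degree $k$, and take $p$ large enough for Proposition \ref{prop:proj} to hold.

\subsection{The curvature of the superconnection}\label{s:super}
Write $\bB=\bB_1$. Let $\psi_t$ be the multiplication by $t^{-j/2}$ on $j$-forms. Then
\[
\bB_t=\sqrt t\,\psi_t\bB\psi_t^{-1},\qquad\frac{\partial\bB_t}{\partial t}=\frac1{2\sqrt t}\,\psi_t(D_p-C)\psi_t^{-1}.
\]
By \eqref{eq:alpha}, we get
\begin{equation}\label{eq:alphak}
\alpha_p^{(k)}(t)=\frac12\,t^{-(k+1)/2}\Trs\big[(D_p-C)\exp(-t\bB^2)\big]^{(k)}.
\end{equation}

We have $\tau^2\bB^2=\tau^2D_p^2+\cF$, where
\begin{equation}\label{eq:F}
\cF=\tau^2\big([\nabla^\cE,D_p]+\nabla^{\cE,2}+[D_p,C]+[\nabla^\cE,C]+C^2\big).
\end{equation}
The operator in parentheses has positive degree in $\Lambda(T^*S)$. It has the form $\sum_if^i\nabla_i+pf'+f''$, with local coefficients independent of $p$. So $\cF$ is a polynomial in $\tau$, $u$ and $\tau\nabla$, and Proposition \ref{prop:fc} applies to $\tau^2\bB^2$. The family $\tau(D_p-C)$ is regular too.

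\subsection{Small times}\label{s:small}
For $0<t\le1/p$, take $\tau=\sqrt t$ and $u=tp$. Put $\ell=2n+k+2$. By \eqref{eq:alphak} and Propositions \ref{prop:fc} and \ref{prop:trace}, for every $N$,
\begin{equation}\label{eq:small}
\alpha_p^{(k)}(t)=\sum_{a<N}t^{(a-\ell)/2}\,\Phi_a(tp)+\cO\big(t^{(N-\ell)/2}\big),\qquad\Phi_a(u)=\int_X\phi_a(u)\,dv.
\end{equation}
The $\phi_a(u)$ are local, and smooth in $u\in[0,1]$. The remainder is uniform in $p$ and $t\le1/p$.

Let $\phi_{a,b}$ and $\Phi_{a,b}$ be the coefficients of $u^b$ in the Taylor series of $\phi_a$ and $\Phi_a$ at $0$. For fixed $p$, \eqref{eq:small} gives an expansion as $t\to0$, in which the coefficient of $t^{(c-\ell)/2}$ is
\[
\sum_{a+2b=c}p^b\,\Phi_{a,b}.
\]
By Theorem \ref{thm:bismut}, this vanishes if $c\le\ell-2$. Since this holds for all large $p$, we obtain
\begin{equation}\label{eq:vanish}
\Phi_{a,b}=0\qquad\text{for }a+2b\le\ell-2.
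\end{equation}

Define
\[
\Psi_a=\int_X\Big\{\int_0^1u^{(a-\ell)/2}\Big(\phi_a(u)-\sum_{b:\ a+2b\le\ell-2}\phi_{a,b}\,u^b\Big)du\Big\}dv.
\]
The inner integrand is $\cO(u^{-1/2})$, and so are its derivatives with respect to the jet of the data. Thus $\Psi_a$ is a local form. By \eqref{eq:vanish}, it equals $\int_0^1u^{(a-\ell)/2}\Phi_a(u)\,du$. Integrating \eqref{eq:small} with $N\ge\ell$, we find
\begin{equation}\label{eq:smallint}
\int_0^{1/p}\alpha_p^{(k)}(t)\,dt=\sum_{a<N}p^{(\ell-a)/2-1}\,\Psi_a+\cO\big(p^{(\ell-N)/2-1}\big).
\end{equation}
This is a local expansion. Note that \eqref{eq:vanish} is what excludes terms in $\log p$.

\subsection{Large times}\label{s:large}
Now take $u=1$, and write $t=v/p$ with $v\ge1$. Fix smooth functions $\chi_0,\chi_1$ on $\bR$ as follows. The function $\chi_0$ equals $1$ near $0$ and is supported in $(-\frac12,\frac12)$. The function $\chi_1$ vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,+\infty)$. By Proposition \ref{prop:proj} (ii), $\chi_0+\chi_1=1$ near $\Sp(D_p^2/p)$.

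For a Schwartz function $G$, put
\[
\Xi(G)=\frac12\,p^{(k-1)/2}\Trs\big[(D_p-C)\,G(\bB^2/p)\big]^{(k)}.
\]
For fixed $p$, this is continuous in $G$. By \eqref{eq:alphak},
\begin{equation}\label{eq:split}
\frac1p\,\alpha_p^{(k)}(v/p)=v^{-(k+1)/2}\Big(\Xi\big(\chi_0e^{-v\lambda}\big)+\Xi\big(\chi_1e^{-v\lambda}\big)\Big).
\end{equation}
The second term decays exponentially as $v\to+\infty$.

The operator $\Pi=\chi_0(\bB^2/p)$ is an idempotent which commutes with $\bB^2$. The component of degree $0$ of $\bB^2\Pi$ is $D_p^2Q_p=0$. Hence $\bB^2\Pi$ is nilpotent, and
\[
\Xi\big(\chi_0e^{-v\lambda}\big)=\sum_{l=0}^{\dim S}\frac{(-v)^l}{l!}\,\Xi\big(\lambda^l\chi_0\big).
\]
By Theorem \ref{thm:bismut}, the left-hand side of \eqref{eq:split} is $\cO(v^{-3/2})$. It follows that $\Xi(\lambda^l\chi_0)=0$ for $l\ge(k-1)/2$. We can now integrate \eqref{eq:split} over $v\ge1$, and get
\begin{equation}\label{eq:largeint}
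\int_{1/p}^\infty\alpha_p^{(k)}(t)\,dt=\Xi(G_k),
\end{equation}
where
\[
G_k(\lambda)=\chi_0(\lambda)\sum_{0\le l<(k-1)/2}\frac{(-\lambda)^l}{l!\,\big(\frac{k-1}2-l\big)}+\chi_1(\lambda)\int_1^\infty v^{-(k+1)/2}e^{-v\lambda}\,dv.
\]
The function $G_k$ is a Schwartz function, independent of $p$ and of the data. By Propositions \ref{prop:fc} and \ref{prop:trace}, $\Xi(G_k)$ has a local expansion.

Adding \eqref{eq:smallint} and \eqref{eq:largeint}, we obtain Theorem \ref{thm:eta}. \qed

\subsection{Proof of Proposition \ref{prop:weight}}\label{s:weight}
Assume \eqref{eq:surf}. The forms $C$ and $\nabla^{\cE,2}$ have degree $2$. So in degree one, the horizontal direction enters \eqref{eq:gamma} and \eqref{eq:alphak} only through one commutator of $\nabla_U^\cE$ with $H_p$, $\tau D_p$ or $A_p$.

To compute these commutators, restrict to a path in $S$ tangent to $U$. Identify the fibres by the horizontal flow, and the bundles by parallel transport. Each commutator is then the first variation of a natural differential operator, when the metric varies by $\dot g_U$ and the connection on $L^p$ varies by $-\ii\,p\,\varepsilon_U$.

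The operators $H_p$, $\tau D_p$ and $A_p$ are the operators $\nabla^*\nabla$, $D$ and $\operatorname{tr}\nabla^m$ of the metric $\tau^{-2}g$. The curvature of $L^p$ is $-\ii\,u$ times the area form of this metric, and $p\,\varepsilon_U=u\tau^{-2}\varepsilon_U$. In an orthonormal frame for $\tau^{-2}g$, the covariant derivatives of its curvature, of $\tau^{-2}\dot g_U$ and of $\tau^{-2}\varepsilon_U$ are the tensors \eqref{eq:weights}, each multiplied by $\tau$ raised to its weight.

In normal coordinates and radial gauge, the Taylor coefficients of the metric and of the connections are universal polynomials in the covariant derivatives of the curvatures. Therefore the three operators and their commutators with $\nabla_U^\cE$ have the following property: the coefficient of $\tau^j$ in the symbol is a polynomial of weight $j$ in the tensors \eqref{eq:weights}, whose coefficients are operators depending only on $u$. For the commutators, this polynomial is linear in $(\dot g_U,\varepsilon_U)$, and $j\ge-1$.

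The property is stable under products. By the recursion for the $R_j$, it passes to resolvents and to the functional calculus, and then to $W_p^{\pm1}$ and $\theta$. By \eqref{eq:trace}, the form $\gamma_p^{(1)}=\Tr\theta$ has an expansion of the required type.

For the eta form, \eqref{eq:F} gives $\cF^{(1)}=\tau[\nabla^\cE,\tau D_p]$. This extra factor $\tau$ cancels the one in $D_p=\tau^{-1}(\tau D_p)$. Hence, in the expansion of
\[
\Trs\big[D_p\,G(\tau^2\bB^2)\big]^{(1)},
\]
the coefficient of $\tau^{j-2}$ is the integral of a polynomial of weight $j$. For $k=1$, the expression \eqref{eq:largeint} is one half of such a trace with $\tau=p^{-1/2}$. In \eqref{eq:smallint}, such a trace is integrated against $du/2u$, with $\tau=(u/p)^{1/2}$. In both cases, weight $j$ comes with the power $p^{1-j/2}$.

Finally, the construction does not depend on the oriented orthonormal frame. This gives the $\mathrm{SO}(2)$-invariance. \qed

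\end{document}
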